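\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{One Cover, Two Levels, Distortion $2.113$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal metric distortion of randomized voting lies between $2.1126$ and $2.1248$. We give a rule with distortion at most $2.113$ on \emph{two-level} metrics, in which the distances from an optimal candidate to the other candidates take at most one nonzero value. The known lower bound already holds on this class, so this determines its optimum to within $0.0004$. For unrestricted metrics, the same method gives distortion below $2.16$ by a short proof that needs no computer. The unrestricted bound improves the $5/2$ of Frank and Ye, but it does not beat the computer-assisted bound $2.1248$.
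\end{abstract}

\section{Introduction}

A ranked ballot records which of two candidates a voter prefers, but not by how much. The \emph{metric distortion} framework \cite{ABEPS18} measures the price of this omission. Voters and candidates occupy an unknown metric space, and voters rank nearer candidates higher. A voting rule is judged by the worst-case ratio between the average distance to its winner and the average distance to the best candidate.

For deterministic rules the optimal ratio is $3$ \cite{GHS20}. For randomized rules, Charikar and Ramakrishnan \cite{CR22} proved a lower bound of about $2.11264$ and conjectured that it is tight. The first upper bound bounded away from $3$ was $2.753$ \cite{CRWW24}. Ye \cite{Ye26} and Frank \cite{Fra26} independently reached $5/2$ by mixing a maximal lottery with a veto-based lottery. Two generalizations of stable lotteries then gave about $2.136$ \cite{Sha26} and $2.1248$ \cite{CFH+26}, both with computer verification. The second of these papers also shows that no rule in its family, the $g$-stable lotteries, has distortion below $2.1232$.

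The lower bound of \cite{CR22} uses very simple metrics, called $(0,1,2,3)$-metrics. Their conjecture has two parts: these metrics are the hardest ones, and their elections are the hardest for these metrics. To our knowledge, even the second part had no better upper bound than the general $2.1248$.

In this paper, we close that gap to within $0.0004$, on a larger class. Call a metric \emph{two-level} if, for some optimal candidate $i^*$, the distances from $i^*$ to the other candidates take at most one nonzero value. Voters may be anywhere. An example is any election in which candidates form parties, members of a party share a location, and the parties are pairwise equidistant. We prove that distortion $2.113$ is achievable on two-level metrics (Theorem~\ref{thm:two}), while every rule has distortion at least $2.1126$ on them (Proposition~\ref{prop:lb}).

We fall short of extending this bound to all metrics. There we prove distortion below $2.16$ (Theorem~\ref{thm:all}). This improves the main theorem of \cite{Ye26} with an equally elementary proof, but $2.1248$ remains the best unrestricted bound.

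\subsection{Closely Related Work}

The level-set formulation is from \cite{CR22,CRWW24}. An upper bound of $2.1397$ for $(0,1,2,3)$-metrics appears in \cite{CR22}, and the shape of the lower-bound election there guides our Lemma~\ref{lem:antichain}. The rank line is from \cite{CLRVW25}. Proving an inequality for each voter, with correction terms that cancel at a fixed point, is the approach of \cite{Sha26,CFH+26}, and Section~\ref{sec:all} is a simplified variant of it. Our covering lemma is a relative of Shapley's KKMS theorem \cite{Sha73}, and the decomposition into antichains is the standard one for chain polytopes \cite{Sta86}. The new step is to combine these two tools, so that violated constraints are analyzed jointly and not one at a time.

\section{Preliminaries}

An election has a finite candidate set $C$ and a population of voters of total mass $1$. Voter $v$ has a strict ranking $\succ_v$. We treat the population as divisible. A \emph{lottery} $D$ is a distribution on $C$, and a randomized rule maps each profile of rankings to a lottery. For nonempty $I\subseteq C$, let $s_{I\succ I^c}$ be the share of voters for whom $I$ is a \emph{prefix}, meaning that they rank all of $I$ above all of $I^c$. This share is $1$ when $I=C$.

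\paragraph{Metric Distortion.} A metric $d$ on voters and candidates, with zero distances allowed, is \emph{consistent} if $i\succ_v j$ implies $d(v,i)\le d(v,j)$. Put $SC(i)=\E_v d(v,i)$ and $SC(D)=\sum_i D(i)SC(i)$. A rule has distortion at most $K$ on a class of metrics if its output satisfies $SC(D)\le K\min_i SC(i)$ for every profile and every consistent metric in the class.

\paragraph{The Rank Line.} Fix $D$ and a voter $v$. Divide $[0,1]$ into consecutive intervals of lengths $D(j)$, starting with her least favorite candidate. Let $I_v$ be the union of the intervals of the members of $I$. Let $\ell_v(I)$ be the $D$-mass she ranks below every member of $I$, and put $\ell(I)=\E_v\ell_v(I)$. Then $I_v$ has length $D(I)$ and lies in $[\ell_v(I),1]$.

\paragraph{Level Sets.} Fix a consistent metric and an optimal candidate $i^*$. Write
\[
x_j=d(i^*,j),\qquad I_t=\{j:x_j\le t\},\qquad R_v=\max_{j\succeq_v k}(x_j-x_k).
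\]

\begin{proposition}[\cite{CR22,CRWW24}]\label{prop:levels}
For every lottery $D$,
\[
SC(D)-SC(i^*)\le\int_0^\infty \ell(I_t)\dd t,\qquad \E_v R_v\le 2SC(i^*).
\]
\end{proposition}

\begin{proof}
If $j\succeq_v k$, then $d(v,j)\le d(v,k)\le d(v,i^*)+x_k$. Hence $d(v,j)-d(v,i^*)\le\min_{k\preceq_v j}x_k$. This minimum exceeds $t$ exactly when $j$ is below all of $I_t$, which gives the first inequality. Also $x_j\le d(v,i^*)+d(v,j)\le 2d(v,i^*)+x_k$, which gives the second.
\end{proof}

\section{In Search of a Certificate of Failure}

Proposition~\ref{prop:levels} suggests imposing one upper bound on $\ell(I)$ for each set $I$, and letting the rule output any lottery that meets all of these bounds. To see that such a lottery exists, we ask what happens when it does not. The natural response to a violated bound is to move probability into $I$. This response can stall only when the violated sets pull equally on every candidate in the support.

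\begin{lemma}\label{lem:cover}
For each nonempty $I\subseteq C$, let $\Phi(I,D)$ be continuous in $D$. Suppose no lottery satisfies $\Phi(I,D)\le0$ for all $I$. Then there are a lottery $D$ and weights $\nu(I)\ge0$, supported on sets with $\Phi(I,D)>0$, such that
\[
\sum_{I\ni j}\nu(I)\le 1\quad\text{for every }j\in C,\quad\text{with equality when }D(j)>0.
\]
\end{lemma}

\begin{proof}
Let $p$ range over distributions on nonempty subsets of $C$. Map $(D,p)$ to the set of pairs $(D',p')$ in which $D'$ maximizes $\sum_I p(I)D'(I)$ and $p'$ maximizes $\sum_I p'(I)\Phi(I,D)$. This correspondence has a closed graph and nonempty convex values, so Kakutani's theorem gives a fixed point $(D,p)$. Every set in the support of $p$ maximizes $\Phi(\cdot,D)$, and this maximum is positive. Every candidate in the support of $D$ maximizes $\sum_{I\ni j}p(I)$. Divide $p$ by the latter maximum to obtain $\nu$.
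\end{proof}

We call $\nu$ an \emph{exact cover}. For every voter $v$ and every integrable $H$, it satisfies
\begin{equation}\label{eq:cover}
\sum_I\nu(I)\int_{I_v}H(u)\dd u=\int_0^1H(u)\dd u .
\end{equation}
Both of our upper bounds come from showing that violated sets cannot form an exact cover.

\section{Exact Cover $+$ Antichains $=$ Distortion $2.113$ on Two Levels}

Throughout this section,
\[
\lambda=0.5565,\qquad L=1+\lambda,\qquad \eps=\lambda-\tfrac12=0.0565 .
\]

\begin{theorem}\label{thm:two}
Every profile has a lottery $D$ such that
\begin{equation}\label{eq:rule}
\ell(I)\le\lambda\,(1-s_{I\succ I^c})\qquad\text{for every nonempty }I\subseteq C.
\end{equation}
Any rule that outputs such a lottery has distortion at most $1+2\lambda=2.113$ on two-level metrics.
\end{theorem}

For a fixed lottery, define the \emph{gain} of a set by
\[
g(I)=\E_v\int_{I_v}(\lambda-u)\dd u .
\]
By \eqref{eq:cover}, an exact cover has total weighted gain $\eps$. The main lemma says that violated sets cannot reach this total if they form an \emph{antichain}, that is, if none contains another.

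\begin{lemma}\label{lem:antichain}
Fix a lottery $D$. If $\mathcal A$ is an antichain of sets that violate \eqref{eq:rule}, then $\sum_{I\in\mathcal A}g(I)<\eps$.
\end{lemma}

\begin{proof}
Suppose that $G:=\sum_{I\in\mathcal A}g(I)\ge\eps$. We may discard all sets with $g(I)\le0$. For $I\in\mathcal A$, write $z=D(I)$ and $\tau_I=1-\ell(I)/\lambda$, so that $\tau_I<s_{I\succ I^c}$. Since $\int_{I_v}u\dd u\ge z\ell_v(I)+z^2/2$,
\begin{equation}\label{eq:gain}
g(I)\le z\Bigl(\lambda\tau_I-\frac z2\Bigr)\le\frac{\lambda^2\tau_I^2}{2}.
\end{equation}
The first inequality shows that $\tau_I>0$. Choose a group $V_I$ of mass $\tau_I$ among the voters for whom $I$ is a prefix. Two prefixes of one ranking are nested, so these groups are disjoint and $\sum_I\tau_I\le1$. Each $v\in V_I$ has $\ell_v(I)=1-z$, so
\begin{equation}\label{eq:slack}
\sigma_I:=\lambda(1-\tau_I)-\tau_I(1-z)=\lambda-\tau_I(L-z)\ge0 .
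\end{equation}
Combining the last two displays gives
\begin{equation}\label{eq:size}
g(I)\le\frac{\lambda^2z}{L-z}-\frac{z^2}{2}.
\end{equation}

Let $\alpha\ge\beta$ be the two largest values of $\tau_I$, attained by $A$ and $B$, with $\beta=0$ if $\mathcal A=\{A\}$. Put $a=D(A)$ and $\gamma=1-\alpha-\beta$. Steps 1--3 confine the parameters to a small range. Steps 4--6 use the fact that $A$ and $B$ compete for the bottom of a ranking.

\paragraph{Step 1: $\alpha<\lambda$, and every gain is below $0.03$.}
If $\alpha\ge\lambda$, then \eqref{eq:slack} gives $a\ge\alpha$, and \eqref{eq:gain} gives $g(A)\le\eps\alpha^2$. Then
\[
G\le\eps\alpha^2+\tfrac12\lambda^2(1-\alpha)^2<\eps,
\]
because $\alpha<1$ and $\frac12\lambda^2(1-\alpha)<0.07<\eps(1+\alpha)$. Hence $\alpha<\lambda$.

A set with $z\ge\lambda$ now has $g(I)\le z(\lambda^2-z/2)\le\lambda^2\eps<0.03$. For $z\le\lambda$, the cubic $(L-z)(0.03+z^2/2)-\lambda^2z$ has its minimum at $z=0.312\ldots$, where it exceeds $0.001$. So \eqref{eq:size} gives $g(I)<0.03$ in this case too.

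\paragraph{Step 2: $\gamma<0.21$.}
Let $r$ be the sum of $\tau_I^2$ over the sets other than $A$ and $B$. Then $r\le\gamma\min\{\beta,\gamma\}$. Since $\lambda^2(0.441)^2/2>0.03$, Step 1 and \eqref{eq:gain} give
\begin{equation}\label{eq:squares}
\min\{\alpha,0.441\}^2+\beta^2+r\ge 2\eps/\lambda^2>0.364 .
\end{equation}
The left side is at most $\alpha$, so $\alpha>0.36$. Suppose $\gamma\ge0.21$. Then
\[
\beta^2+r\le(0.79-\alpha)^2+0.21^2 .
\]
If $\beta\ge\gamma$, this follows from $r\le\gamma^2$ and convexity. Otherwise it follows from $\beta^2+r\le\beta(1-\alpha)\le(1-\alpha)^2/2$. The function $\min\{\alpha,0.441\}^2+(0.79-\alpha)^2+0.21^2$ is convex on $[0.36,0.441]$ and decreasing on $[0.441,\lambda]$. It is below $0.361$ at both $0.36$ and $0.441$, contradicting \eqref{eq:squares}.

In particular $\beta>0$, so $B$ exists. Put
\[
b=D(B),\qquad c=\lambda\gamma<0.117,\qquad m=\frac{a+b}2,\qquad e=\frac{a-b}2 .
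\]
By \eqref{eq:gain},
\begin{equation}\label{eq:G1}
G\le g(A)+g(B)+\frac{c^2}2,\qquad
g(A)+g(B)\le G_1:=a\Bigl(\lambda\alpha-\frac a2\Bigr)+b\Bigl(\lambda\beta-\frac b2\Bigr).
\end{equation}
We no longer need $\alpha\ge\beta$, so we relabel the two sets to have $a\ge b$.

\paragraph{Step 3: $b>c$ and $m<0.43(1-\gamma)$.}
The right side of \eqref{eq:size} is increasing on $[0,0.117]$. Thus $b\le c$ would give $G\le0.03+\lambda^2c/(L-c)<0.0552<\eps$.

Next, $\alpha,\beta<\lambda$ implies $|\alpha-\beta|\le0.113+\gamma$. Hence
\[
G_1=\lambda m(1-\gamma)-m^2+\lambda e(\alpha-\beta)-e^2
\le\lambda m(1-\gamma)-m^2+\tfrac14\lambda^2(0.113+\gamma)^2 .
\]
If $m\ge0.43(1-\gamma)$, it follows that
\[
G\le0.0544(1-\gamma)^2+0.078(0.113+\gamma)^2+0.155\gamma^2 .
\]
This is convex in $\gamma$ and below $0.056$ at $\gamma=0$ and $\gamma=0.21$, a contradiction.

\paragraph{Step 4: competition for the bottom.}
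Let $o=D(A\cap B)$. For $v\in V_A$, the set $A$ occupies $[1-a,1]$, and $B$ has mass $o$ in that interval. Therefore
\begin{align*}
\int_{A_v}u\dd u+\int_{B_v}u\dd u
&\ge a(1-a)+\frac{a^2}2+o(1-a)+\frac{o^2}2+\frac{(b-o)^2}2\\
&=\frac{a^2+b^2}2+a(1-a)+o(1-a-b+o).
\end{align*}
The symmetric bound holds on $V_B$. For the remaining voters, who have mass $\gamma$, we integrate over the union and the intersection:
\[
\int_{A_v}u\dd u+\int_{B_v}u\dd u\ge\frac{(a+b-o)^2+o^2}2=\frac{a^2+b^2}2+(a-o)(b-o).
\]
After averaging, the terms involving $o$ sum to $o(1-\gamma-a-b+o)$, which is nonnegative by Step 3. Consequently,
\begin{align}
g(A)+g(B)&\le\lambda(a+b)-\frac{a^2+b^2}2-\alpha a(1-a)-\beta b(1-b)-\gamma ab\notag\\
&=G_1+a\sigma_A+b\sigma_B-\gamma ab.\label{eq:G2}
\end{align}

\paragraph{Step 5: combining the two bounds.}
Define
\[
\delta=\frac{\lambda(m-c)}{L-2m}>0,\qquad\theta=\frac{\lambda+\delta}{L-m},\qquad
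\delta_A=\delta+\theta e,\qquad\delta_B=\delta-\theta e .
\]
Then $\theta m-\delta=\lambda c/(L-m)$, so $b\delta_A-a\delta_B=2e(\theta m-\delta)\ge0$. Also
\[
(L-m)\delta_B=\delta(L-a)-\lambda e\ge\lambda(m-c)-\lambda e=\lambda(b-c)>0 .
\]
Thus $\rho:=\delta_B/b$ satisfies $\rho a\le\delta_A$ and $0<\rho\le\delta/m<1$. Average the second bound of \eqref{eq:G1} and the bound \eqref{eq:G2} with weights $1-\rho$ and $\rho$. Since $\sigma_A\ge0$,
\begin{align*}
G&\le G_1+\delta_A\sigma_A+\delta_B\sigma_B-\gamma a\delta_B+\frac{c^2}2\\
&=\alpha\bigl[\lambda a-(L-a)\delta_A\bigr]+\beta\bigl[\lambda b-(L-b)\delta_B\bigr]
+\gamma\bigl[\lambda c-a\delta_B\bigr]+2\lambda\delta-m^2-e^2-\frac{c^2}2 .
\end{align*}
The first two brackets both equal $\lambda m-(L-m)\delta+\theta e^2$, and the third exceeds them by $e\lambda c/(L-m)$. Write $w=(1-\lambda-m)/(L-2m)$. Since $\alpha+\beta+\gamma=1$,
\begin{equation}\label{eq:split}
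G\le\Bigl[\lambda m-m^2-\lambda w(m-c)-\frac{c^2}2\Bigr]+\Bigl[\frac{ec^2}{L-m}-(1-\theta)e^2\Bigr].
\end{equation}

We have $\delta\le\lambda m/(L-2m)<0.344$, so $1-\theta=(1-m-\delta)/(L-m)>0$. Maximizing over $e$, the second bracket is at most
\[
\frac{c^4}{4(L-m)(1-m-\delta)}<0.00011 .
\]
Indeed, if $\gamma\le0.15$, the numerator is below $0.00005$ and the denominator exceeds $1$. If $\gamma>0.15$, then $m<0.3655$ and $\delta<0.247$, so the denominator exceeds $1.8$, while the numerator is below $0.00019$.

\paragraph{Step 6: one variable.}
Maximizing over $c$, the first bracket of \eqref{eq:split} is at most $\lambda m(1-w)-m^2+\lambda^2w^2/2$. Put $y=L-2m\in[0.6965,L]$ and $k=\lambda(3\lambda-1)/4=0.093144\ldots$. In these terms the bound is
\[
F(y)=\frac{\lambda^2}8-\frac L4-k+\frac{(2+\lambda)y-y^2}4+\frac ky+\frac{2k^2}{y^2}.
\]
The second derivative $F''$ is decreasing, positive at $0.6965$, and negative at $1$. So $F$ is convex up to some $y_0<1$ and concave afterwards. Direct evaluation gives
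\[
F(1.0485)<0.05635,\qquad |F'(1.0485)|<0.00005,\qquad F(0.6965)<0.05 .
\]
The tangent at $1.0485$ shows that $F<0.05638$ on $[y_0,L]$. Convexity extends this bound to $[0.6965,y_0]$. Hence $G<0.05638+0.00011<\eps$, the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose no lottery satisfies \eqref{eq:rule}. Lemma~\ref{lem:cover} gives a lottery $D$ and an exact cover $\nu$ by violated sets. By \eqref{eq:cover}, $\sum_I\nu(I)g(I)=\eps$.

For $I$ in the support of $\nu$, let $W(I)$ be the largest total $\nu$-weight of a chain of sets whose largest member is $I$. All members of a chain share a candidate, so $W(I)\le1$. For $t\in(0,1]$, put
\[
\mathcal A_t=\{I:\ W(I)-\nu(I)<t\le W(I)\}.
\]
If $I\subsetneq I'$, then $W(I)\le W(I')-\nu(I')$, so $\mathcal A_t$ is an antichain. Each $I$ belongs to $\mathcal A_t$ for a set of $t$ of measure $\nu(I)$. Lemma~\ref{lem:antichain} therefore gives
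\[
\eps=\int_0^1\sum_{I\in\mathcal A_t}g(I)\dd t<\eps ,
\]
which is impossible.

Now let $D$ satisfy \eqref{eq:rule}, and take a two-level metric with every $x_j\in\{0,\Delta\}$. Then $R_v=\Delta$ whenever $I_0$ is not a prefix for $v$. By Proposition~\ref{prop:levels},
\[
SC(D)-SC(i^*)\le\Delta\,\ell(I_0)\le\lambda\Delta(1-s_{I_0\succ I_0^c})\le\lambda\,\E_vR_v\le2\lambda\,SC(i^*).\qedhere
\]
\end{proof}

\section{No Rule Can Do Much Better on Two Levels}

The lower bound is due to \cite{CR22}. We only need to check that their metrics belong to our class.

\begin{proposition}\label{prop:lb}
Every randomized rule has distortion at least $2.1126$ on two-level metrics, even when all candidates are pairwise equidistant.
\end{proposition}

\begin{proof}
The $(0,1,2,3)$-metric of candidate $i$ is defined as follows. A voter who ranks $i$ first is at distance $0$ from $i$ and $2$ from every other candidate. Any other voter is at distance $1$ from $i$ and the candidates she ranks above $i$, and $3$ from the rest. Theorem~1 of \cite{CR22} is proved by constructing profiles on which every lottery has large distortion under one of these metrics. The bound tends to about $2.11264$ as the number of candidates grows.

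For every voter $v$ and distinct candidates $j,k$, these distances satisfy
\[
|d(v,j)-d(v,k)|\le2\le d(v,j)+d(v,k).
\]
We may therefore put all distinct candidates at distance $2$ and complete the metric by shortest paths, without changing any specified distance.
\end{proof}

\section{Exact Cover $+$ One Potential $=$ Distortion $2.16$ on All Metrics}\label{sec:all}

With more levels, the bounds \eqref{eq:rule} cannot simply be added. A voter whose ranking has $x$-values $1,0,2,1$ has neither $I_0$ nor $I_1$ as a prefix, yet $R_v=1$. To avoid charging her twice, we give her a single budget and spread it along her rank line.

\begin{theorem}\label{thm:all}
There is a randomized rule with distortion at most $3-\frac6{11}\ln\frac{14}3<2.16$ on all metrics.
\end{theorem}

In this section, let $\phi=3/11$ and $\lambda=1-\phi\ln(14/3)=0.5798\ldots$. For $u\ge\lambda$, put
\[
h(u)=\phi\bigl(\exp((u-\lambda)/\phi)-1\bigr),\qquad\Psi(u)=h(u)-(u-\lambda),
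\]
and put $\Psi(u)=0$ for $u\le\lambda$. Then $\Psi$ is convex and nondecreasing, $h(1)=1$, and $\Psi(1)=\lambda$. Define
\[
\psi_v(I)=\int_{I_v}\Psi'(u)\dd u,\qquad p_v(I)=\lambda-\Psi(\ell_v(I))-\psi_v(I).
\]
Thus $p_v(I)$ is the $\psi_v$-weight of the candidates outside $I$ that $v$ ranks above some member of $I$. Finally, let
\[
f(z)=\frac1\lambda\int_0^z(\lambda-t)_+\dd t\le\frac\lambda2,\qquad
H(u)=\frac\lambda2\Psi'(u)-(\lambda-u)_+ .
\]
Note that $\int_0^1H(u)\dd u=0$.

\begin{lemma}\label{lem:pointwise}
For every lottery $D$, voter $v$, and nonempty set $I$,
\[
f(D(I))\bigl(\ell_v(I)-p_v(I)\bigr)\le\int_{I_v}H(u)\dd u .
\]
\end{lemma}

\begin{proof}
Write $z=D(I)$ and $b=\ell_v(I)$. Suppose first that $b\le\lambda$. The left side is $f(z)\psi_v(I)-f(z)(\lambda-b)$. The claim follows from $f(z)\le\lambda/2$ and
\[
\int_{I_v}(\lambda-u)_+\dd u\le\int_0^z(\lambda-b-t)_+\dd t
\le\Bigl(1-\frac b\lambda\Bigr)\int_0^z(\lambda-t)_+\dd t=f(z)(\lambda-b).
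\]

Now suppose $\lambda<b\le1-z$. Then $f(z)=\frac\lambda2(1-q)$ with $q=(1-z/\lambda)^2$, and the claim reads $(1-q)h(b)\le q\,\psi_v(I)$. Convexity of $\Psi$ gives $\psi_v(I)\ge h(b+z)-h(b)-z$. It therefore suffices to show
\[
h(b)\le q\bigl(h(b+z)-z\bigr).
\]
Both sides are affine in $\exp(b/\phi)$, so we check the endpoints $b=\lambda$ and $b=1-z$. The first is immediate. With $s=z/\phi\in[0,1.55]$, the second is
\[
\exp(-s)\le\frac{(1-\phi s)(1-\phi s/\lambda)^2+\phi}{1+\phi}.
\]
Since $\phi/\lambda<0.4705$, the right side is at least $P(s)=1-0.954s+0.375s^2-0.048s^3$.

Let $Q(s)=P(s)-\exp(-s)$. The function $Q''$ is concave, negative at $0$, and positive at $0.75$ and $1.55$. So $Q$ is concave up to some $s_0<0.75$ and convex on $[s_0,1.55]$. We have $Q(0.75)>0.0028$ and $|Q'(0.75)|<0.0002$, so $Q>0$ on the convex part. Since $Q(0)=0$, concavity gives $Q\ge0$ on $[0,s_0]$ as well.
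\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\Phi(I,D)=\ell(I)-\E_vp_v(I)$, which is continuous in $D$. An exact cover by sets with $\Phi>0$ includes a set of positive mass. By Lemma~\ref{lem:pointwise} and \eqref{eq:cover}, it would give
\[
0<\sum_I\nu(I)f(D(I))\Phi(I,D)\le\int_0^1H(u)\dd u=0 .
\]
By Lemma~\ref{lem:cover}, some lottery therefore has $\ell(I)\le\E_vp_v(I)$ for all $I$. The rule outputs such a lottery.

Candidate $j$ contributes $\psi_v(\{j\})$ to $p_v(I_t)$ exactly when $\min_{k\preceq_v j}x_k\le t<x_j$. This interval has length at most $R_v$, and the weights sum to $\lambda$. Proposition~\ref{prop:levels} now gives
\[
SC(D)-SC(i^*)\le\E_v\int_0^\infty p_v(I_t)\dd t\le\lambda\,\E_vR_v\le2\lambda\,SC(i^*).\qedhere
\]
\end{proof}

\section{Discussion}

The two upper bounds use the exact cover differently. Theorem~\ref{thm:all} treats each violated set separately. Theorem~\ref{thm:two} uses two facts about how the sets interact: incomparable sets are prefixes for disjoint groups of voters, and two popular sets compete for the bottom of the remaining rankings. Its analysis is tightest with two large factions and one small one, which is the shape of the election in \cite{CR22}.

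The main question remains whether the optimum over all metrics is $2.11264\ldots$. Our result narrows the search for a counterexample. Any lower bound above $2.113$ must use metrics with at least three levels, and must exploit voters whose distance to the optimum pays for separate inversions at different levels. In the other direction, the obstacle is that the groups $V_I$ in Lemma~\ref{lem:antichain} are disjoint because they share \emph{exact} prefixes, while general metrics also reward approximate ones. We do not have a version of that lemma for approximate prefixes that is sharp enough to beat $2.1248$.

\end{document}
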